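\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\qqand}{\qquad\text{and}\qquad}

\begin{document}

\title[Majorization by Greedy Averaging]{Majorization by Greedy Averaging in C$^*$-Algebras of Real Rank Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Skoufranis: in a unital C$^*$-algebra of real rank zero whose projections are compared by a faithful tracial state, the closed convex hull of the unitary orbit of a self-adjoint operator consists of the self-adjoint operators that it majorizes. Unitary conjugates are chosen one at a time, each to cancel the error accumulated so far, and two elementary estimates show that their mean approximates the target in norm. The proof uses neither Dixmier averaging, nor pinchings, nor the corresponding theorem for matrices or von Neumann algebras.
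\end{abstract}

\maketitle

\section{Introduction}

Averaging unitary conjugates of a self-adjoint operator $T$ makes its spectral distribution less spread out. Majorization, which goes back to Hardy, Littlewood, and P\'olya \cite{HLP}, expresses this precisely, and in many algebras it is the only constraint on such averages. For matrices (see \cite{A}) and for II$_1$ factors (see \cite{K,HN91}), a self-adjoint operator is majorized by $T$ exactly when it lies in $\cconv(\U(T))$, the norm-closed convex hull of the unitary orbit of $T$.

The main theorem of Skoufranis's paper \cite[Theorem 4.1]{S} extends this to unital C$^*$-algebras with real rank zero and strong comparison of projections with respect to a faithful tracial state. His proof has three stages. First, a division algorithm and the matrix theorem show that $\cconv(\U(T))$ contains a scalar. Applied in corners, this allows two eigenvalues to be moved towards each other, an operation called pinching. Second, the two operators are replaced by operators with finite spectrum in a way that preserves majorization. Third, one operator is carried to the other by a nested recursion of pinchings, with majorization verified again after each step.

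More general results have since appeared. Ng and Skoufranis \cite{NS} allow many traces, and Hu and Lin \cite{HL} treat normal operators. Both papers reduce to matrices by tracial approximation. Ng, Robert, and Skoufranis \cite{NRS} describe $\cconv(\U(T))$ in every unital C$^*$-algebra. They pass to the bidual, obtain pinchings from Dixmier's approximation theorem, and induct on the number of spectral projections.

The purpose of this paper is to prove the theorem of \cite{S}, under its original hypotheses, without any of the three stages. Suppose that $T$ majorizes $S$. Having chosen conjugates $T_1,\ldots,T_{n-1}$ of $T$, we take $T_n$ to be a conjugate almost as close as possible to $nS-T_1-\cdots-T_{n-1}$. Expanding a square shows that the error $nS-T_1-\cdots-T_n$ is $O(\sqrt n)$ in the $2$-norm. This controls its eigenvalues except near the two ends of the spectrum. There the error can hardly grow, because the extreme eigenvalues of $T$ bound those of $S$. Dividing by $n$ gives the theorem.

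The selection rule and the $2$-norm estimate are old ideas in Euclidean space. They underlie Blackwell's approachability theorem \cite{B}, the perceptron convergence proof \cite{N}, and herding \cite{W}. Ordering one summand against the sum of the others is also the basic step of the rearrangement algorithm \cite{PR}. Pichot and S\'eguin \cite{PS} apply Hilbert space geometry to convex hulls of unitary orbits, and reach the norm closure either by testing against all states or by quoting \cite{HN91}. What appears to be new here is the observation that the greedy rule for a single trace controls the operator norm as well.

Section \ref{sec:prelim} recalls eigenvalue functions and majorization, and proves the classical inequalities that we need.

Section \ref{sec:main} contains the proof of the theorem (Theorem \ref{thm:main}). Real rank zero and comparison of projections enter only through a known lemma that lines up the spectral projections of two operators. Its proof is included.

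Section \ref{sec:scalars} notes that the existence of a scalar in $\cconv(\U(T))$, the first stage in \cite{S}, now comes out as a consequence.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\fA$ is a C$^*$-algebra with unit $I$ and a faithful tracial state $\tau$. We write $\U(T)=\{U^*TU \mid U\in\fA \text{ unitary}\}$ and $\|A\|_2=\tau(A^*A)^{1/2}$. Norms of functions on $[0,1)$ refer to Lebesgue measure. In order to have spectral projections, we regard $\fA$ as a subalgebra of its weak closure $\fM$ in the GNS representation of $\tau$. The trace extends to a faithful normal tracial state on $\fM$ \cite[Proposition V.3.19]{T}.

\begin{defn}
For self-adjoint $A\in\fA$, let $E_A(r)=1_{(r,\infty)}(A)\in\fM$. The \emph{eigenvalue function} of $A$ is
\[
\lambda_A(s)=\inf\{r\in\bR \mid \tau(E_A(r))\le s\},\qquad s\in[0,1).
\]
For self-adjoint $S,T\in\fA$, we say that $T$ \emph{majorizes} $S$, and write $S\prec_\tau T$, if
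\[
\int_0^t\lambda_S(s)\,ds\le\int_0^t\lambda_T(s)\,ds
\]
for all $t\in[0,1]$, with equality at $t=1$.
\end{defn}

This agrees with \cite{S}, where $\tau(E_A(r))$ is written as the dimension function $d_\tau((A-rI)_+)$. The function $\lambda_A$ is non-increasing, and right continuity of $r\mapsto\tau(E_A(r))$ gives
\begin{equation}
\label{eq:level}
\{s \mid \lambda_A(s)>r\}=[0,\tau(E_A(r))).
\end{equation}
Thus $\tau(g(A))=\int_0^1 g(\lambda_A(s))\,ds$ for every locally bounded Borel function $g$. In particular, $S\prec_\tau T$ implies $\tau(S)=\tau(T)$. As $\tau$ is faithful, $\lambda_A$ runs from $\lambda_A(0)=\lambda_A(0+)=\max\sigma(A)$ down to $\lambda_A(1-)=\min\sigma(A)$.

The next lemma consists of Weyl's inequality and Ky Fan's maximum principle (see \cite{FK,P}).

\begin{lem}
\label{lem:classical}
Let $A,B\in\fA$ be self-adjoint and let $t\in[0,1]$. Then:
\begin{enumerate}
\item $\|\lambda_A-\lambda_B\|_\infty\le\|A-B\|$.
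\item $\int_0^t\lambda_A(s)\,ds=\max\{\tau(AX) \mid X\in\fM,\ 0\le X\le I,\ \tau(X)=t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $c=\|A-B\|$, $r\in\bR$, $P=E_A(r+c)$, and $Q=I-E_B(r)$. A unit vector $\xi$ in the ranges of both $P$ and $Q$ would satisfy $\langle(A-B)\xi,\xi\rangle>c$. Hence $P\wedge Q=0$, so $\tau(P)+\tau(Q)=\tau(P\vee Q)\le1$. That is, $\tau(E_A(r+c))\le\tau(E_B(r))$ for all $r$, whence $\lambda_A\le\lambda_B+c$. Now exchange $A$ and $B$.

(2) The case $t=1$ is trivial. Otherwise let $r=\lambda_A(t)$. For every admissible $X$,
\[
\tau(AX)=rt+\tau((A-rI)X)\le rt+\tau((A-rI)_+)=\int_0^t\lambda_A(s)\,ds.
\]
Some convex combination $X$ of $1_{(r,\infty)}(A)$ and $1_{[r,\infty)}(A)$ has trace $t$, and it gives equality.
\end{proof}

The hypothesis $S\prec_\tau T$ will be used only through two standard consequences.

\begin{lem}
\label{lem:consequences}
Suppose $S\prec_\tau T$, and let $a=\min\sigma(T)$ and $b=\max\sigma(T)$. Then:
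\begin{enumerate}
\item $aI\le S\le bI$.
\item $\tau(AS)\le\int_0^1\lambda_A(s)\lambda_T(s)\,ds$ for all self-adjoint $A\in\fA$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The mean of $\lambda_S$ is at most that of $\lambda_T$ over $[0,t)$, and at least that of $\lambda_T$ over $[1-t,1)$. Let $t\to0$.

(2) Since $\tau(S)=\tau(T)$, we may add a scalar to $A$ and assume $A\ge0$. Then $A=\int_0^\infty E_A(r)\,dr$. By Lemma \ref{lem:classical}(2) applied to $S$, majorization, and \eqref{eq:level},
\[
\tau(AS)=\int_0^\infty\tau(SE_A(r))\,dr
\le\int_0^\infty\!\!\int_0^{\tau(E_A(r))}\lambda_T(s)\,ds\,dr
=\int_0^1\lambda_A(s)\lambda_T(s)\,ds. \qedhere
\]
\end{proof}

\section{Averages of Unitary Conjugates}
\label{sec:main}

Recall that $\fA$ has \emph{real rank zero} if its self-adjoint elements are norm limits of self-adjoint elements with finite spectrum \cite{BP}. Projections $P,Q\in\fA$ are \emph{equivalent} if $P=V^*V$ and $Q=VV^*$ for some $V\in\fA$. The algebra has \emph{strong comparison of projections with respect to $\tau$} if $P$ is equivalent to a subprojection of $Q$ whenever $\tau(P)\le\tau(Q)$. Since $\tau$ is faithful, projections of equal trace are then equivalent.

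\begin{thm}[{\cite[Theorem 4.1]{S}}]
\label{thm:main}
Suppose the unital C$^*$-algebra $\fA$ has real rank zero and strong comparison of projections with respect to a faithful tracial state $\tau$. Then, for every self-adjoint $T\in\fA$,
\[
\cconv(\U(T))=\{S\in\fA \mid S=S^*,\ S\prec_\tau T\}.
\]
\end{thm}

We first find a conjugate of $T$ that is close to a given operator in the operator norm and the $2$-norm at once. The theorem is then proved by applying this repeatedly and following the error in both norms.

For the operator norm, the lemma below is due to Sunder and Thomsen \cite{ST}. The proof is the usual one, as in \cite[Lemma 4.2 and Theorem 5.1]{S}. For $2$-norm versions, see \cite{HN89,J}.

\begin{lem}
\label{lem:align}
Under the hypotheses of Theorem \ref{thm:main}, let $A,T\in\fA$ be self-adjoint and let $\eta>0$. There is a unitary $U\in\fA$ such that
\[
\|A-U^*TU\|\le\|\lambda_A-\lambda_T\|_\infty+\eta
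\quad\text{and}\quad
\|A-U^*TU\|_2\le\|\lambda_A-\lambda_T\|_2+\eta.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:classical}(1), moving $A$ and $T$ by at most $\eta/4$ changes each of the four norms by at most $\eta/2$. By real rank zero, it therefore suffices to treat $A$ and $T$ with finite spectrum, and $\eta=0$.

List the eigenprojections of $A$ in decreasing order of eigenvalue, and do the same for $T$. If the first entries of the two lists have different traces, split the larger into a projection equivalent to the smaller, followed by the remainder. The first entries are now equivalent; set them aside and repeat. Each round lowers the combined length of the lists, and they run out together because their total traces agree. We obtain partitions of unity into non-zero projections $P_k=V_k^*V_k$ and $Q_k=V_kV_k^*$ with
\[
A=\sum_k\alpha_kP_k\qqand T=\sum_k\beta_kQ_k,
\]
where $(\alpha_k)$ and $(\beta_k)$ are non-increasing. Then $U=\sum_kV_k$ is unitary and $A-U^*TU=\sum_k(\alpha_k-\beta_k)P_k$. On the other hand, $\lambda_A-\lambda_T$ takes the values $\alpha_k-\beta_k$ on consecutive intervals of lengths $\tau(P_k)$. Thus equality holds for both norms.
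\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:classical}, each map $A\mapsto\int_0^t\lambda_A(s)\,ds$ is continuous and convex on the self-adjoint elements. It is constant on $\U(T)$, and for $t=1$ it is the linear map $\tau$. Hence every element of $\cconv(\U(T))$ is self-adjoint and majorized by $T$.

Conversely, let $S\prec_\tau T$. After scaling, $\|T\|\le1$. Let $a=\min\sigma(T)$ and $b=\max\sigma(T)$, so that $aI\le S\le bI$ and $\|S\|\le1$ by Lemma \ref{lem:consequences}(1). Fix $\epsilon>0$ and choose $\delta\in(0,1)$ with
\[
\lambda_T(\delta)\ge b-\epsilon\qqand\lambda_T(1-\delta)\le a+\epsilon.
\]
We shall choose $T_1,T_2,\ldots\in\U(T)$ so that $H_n=nS-(T_1+\cdots+T_n)$ satisfies
\begin{equation}
\label{eq:claim}
\|H_n\|_2^2\le2n\qqand\|H_n\|\le2n\epsilon+3\sqrt{n/\delta}.
\end{equation}
This suffices, for then $\|S-\frac1n(T_1+\cdots+T_n)\|\le3\epsilon$ when $n$ is large.

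Both bounds hold for $H_0=0$. Suppose they hold for $H_{n-1}$, and put
\[
A=H_{n-1}+S\qqand f=\lambda_A-\lambda_T.
\]
By Lemma \ref{lem:align}, there is $T_n\in\U(T)$ such that $H_n=A-T_n$ satisfies
\[
\|H_n\|_2^2\le\|f\|_2^2+1\qqand\|H_n\|\le\|f\|_\infty+\epsilon.
\]

For the first bound in \eqref{eq:claim}, Lemma \ref{lem:consequences}(2) gives
\begin{align*}
\|f\|_2^2&=\tau(A^2)-2\int_0^1\lambda_A(s)\lambda_T(s)\,ds+\tau(T^2)\\
&\le\tau(A^2)-2\tau(AS)+1\le\|A-S\|_2^2+1\le2n-1,
\end{align*}
so $\|H_n\|_2^2\le2n$.

For the second, note that $\|\lambda_A\|_2=\|A\|_2\le\sqrt{2n-2}+1\le2\sqrt n$. If $s\ge\delta$, then $\lambda_A\ge\lambda_A(s)$ on $[0,\delta)$, which forces $\lambda_A(s)\le2\sqrt{n/\delta}$. Hence
\[
f(s)\le2\sqrt{n/\delta}+1\le3\sqrt{n/\delta}.
\]
If $s<\delta$, we use $A\le(\|H_{n-1}\|+b)I$ instead, and get
\[
f(s)\le(\|H_{n-1}\|+b)-(b-\epsilon)=\|H_{n-1}\|+\epsilon.
\]
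Symmetrically, $f(s)\ge-3\sqrt{n/\delta}$ for $s\le1-\delta$, while for $s>1-\delta$ we have $f(s)\ge(a-\|H_{n-1}\|)-(a+\epsilon)$. Therefore
\[
\|H_n\|\le\max\bigl\{\|H_{n-1}\|+\epsilon,\ 3\sqrt{n/\delta}\bigr\}+\epsilon\le2n\epsilon+3\sqrt{n/\delta},
\]
which completes the induction.
\end{proof}

\begin{rem}
For $\|T\|\le1$, the proof approximates $S$ to within $3\epsilon$ by the mean of $n$ conjugates of $T$ as soon as $n\ge9/(\delta\epsilon^2)$. This bound does not involve $S$. Unlike the uniform bounds in \cite{NS,NRS}, it does depend on $T$, through $\delta$.
\end{rem}

\section{Scalars and Simplicity}
\label{sec:scalars}

We finish by recovering the main results of \cite[Section 3]{S} in the case of strong comparison. (They are also proved there under a strict comparison hypothesis, which we do not consider.) The deduction of simplicity is the standard one, found in \cite{R}.

\begin{cor}
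Under the hypotheses of Theorem \ref{thm:main}, $\tau(T)I\in\cconv(\U(T))$ for every self-adjoint $T\in\fA$. Consequently $\fA$ is simple and has no tracial state other than $\tau$.
\end{cor}

\begin{proof}
As $\lambda_T$ is non-increasing, its mean over $[0,t)$ is at least $\tau(T)$. Thus $\tau(T)I\prec_\tau T$ and Theorem \ref{thm:main} applies. A closed ideal containing a non-zero positive $T$ therefore contains the invertible element $\tau(T)I$. Any tracial state is constant on $\cconv(\U(T))$, so its value at $T$ is $\tau(T)$.
\end{proof}

\end{document}
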